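# Local flows and local automorphisms of the space of rough paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a flow of diffeomorphisms which depends locally on a rough path is, after a change of frame, the solution flow of a rough differential equation with a drift of bounded variation. We assume neither continuity nor measurability in the driving signal, and no invariance under time shifts. The vector fields are unique. The bracket relations and the time regularity that we derive for them are also sufficient, up to an arbitrarily small loss in the Hölder exponent. As an application we determine the continuous stationary local automorphisms of the space of branched rough paths, which form an explicit finite-dimensional Lie group. We also show that below the exponent $1/2$ no family of local automorphisms is transitive. The proof rests on a gluing argument, a non-commutative summability lemma and the Mal'cev correspondence.

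## 1. Introduction

The theory of Lyons [20], and its branched version due to Gubinelli [15], associate a flow to a family of vector fields and a rough path. Motivated by renormalisation, Tapia and Zambotti [24] asked for a description of the automorphisms of the space of rough paths. They constructed a free transitive action of a Banach space of Hölder functions on branched rough paths. This action depends on arbitrary choices.

The transformations used in practice share a further property. For the Itô–Stratonovich correction, the Young translations, the renormalisation maps of [7] and the Itô–Lyons map itself, the output on a time interval depends only on the input on that interval. We call such maps *local*. In this paper we determine all of them, among flows of smooth diffeomorphisms and among transformations of rough paths.

Fix $\gamma\in\,]0,1[$ with $\gamma^{-1}\notin\mathbb N$, and set $N:=\lfloor\gamma^{-1}\rfloor$. Throughout, $\sigma$ is an arbitrary exponent in $]\gamma,1/N[$. Let $\mathfrak g=W_1\oplus\dots\oplus W_N$ be a finite-dimensional graded Lie algebra, $G=\exp\mathfrak g$ its simply connected group and $|\cdot|$ a homogeneous norm on $G$. We denote by $\mathbf{RP}^\gamma$ the set of paths $X:[0,1]\to G$ with $X_0=1$ and
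$$\|X\|_\gamma:=\sup_{s<t}\frac{|X_{st}|}{|t-s|^\gamma}<\infty,\qquad X_{st}:=X_s^{-1}X_t .$$
We write $X_I:=X_{st}$ for $I=[s,t]$, and $\mathbf 1$ for the constant path. Groups of truncated characters of Hopf algebras give geometric and branched rough paths over $W_1=\mathbb R^d$, see [24]. Some $W_k$ may vanish, so ordinary Hölder paths are also included.

Let $\mathcal V$ be the Fréchet space $C^\infty(\mathbb R^m,\mathbb R^m)$. We view its elements both as maps and as vector fields, and $\|\cdot\|$ stands for any of its seminorms.

**Definition 1.1.** A *local flow* on $\mathbf{RP}^\gamma$ is a family of smooth diffeomorphisms $\varphi_{st}(X)$ of $\mathbb R^m$, for $0\le s\le t\le1$ and $X\in\mathbf{RP}^\gamma$, such that

1. for each $X$, the map $(s,t)\mapsto\varphi_{st}(X)\in\mathcal V$ is continuous and $\varphi_{ut}(X)\circ\varphi_{su}(X)=\varphi_{st}(X)$;
2. $\varphi_{st}(X)$ depends only on $s$, $t$ and the increments of $X$ within $[s,t]$.

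Nothing else is assumed about the dependence on $X$. We call $\varphi$ *stationary* if $\varphi_{st}(X)$ is unchanged when the interval and the increments are shifted in time together. We call $\varphi$ *continuous* if $\varphi_{st}(X^j)\to\varphi_{st}(X)$ pointwise whenever $X^j\to X$ uniformly with bounded $\gamma$-Hölder norms.

The motion $\psi_t:=\varphi_{0t}(\mathbf 1)$ in the absence of a signal is arbitrary. Replacing $\varphi_{st}$ by
$$\tilde\varphi_{st}:=\psi_t^{-1}\circ\varphi_{st}\circ\psi_s$$
gives a local flow which is *normalised*, in the sense that $\tilde\varphi_{st}(\mathbf 1)=\mathrm{id}$.

**Definition 1.2.** An *admissible coefficient* is an integrable family of linear maps $V_t:\mathfrak g\to\mathcal V$, $t\in[0,1]$, such that
$$\int_0^{1-\varepsilon}\|V_{t+\varepsilon}(u)-V_t(u)\|\,dt\lesssim\varepsilon^{1-k\gamma},\qquad u\in W_k,\tag{A1}$$
and, for almost every $t$,
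$$V_t([u,v])=[V_t(u),V_t(v)],\qquad u\in W_i,\ v\in W_j,\ i+j\le N.\tag{A2}$$
A *drift* assigns to each $X$ a continuous path $B(X)$ of bounded variation in $\mathcal V$, whose increment $B_{st}(X)$ depends only on $s$, $t$ and the increments of $X$ within $[s,t]$.

Let $\mathcal D_n$ be the set of dyadic intervals of length $2^{-n}$, and let $\bar V_I$ be the average of $V$ over $I$. Letting vector fields act as derivations, we define the log-ODE step
$$E_I(g):=\mathrm{Exp}\big(\bar V_I(\log g)\big),\qquad \mathrm{Exp}(b):=\sum_{j=0}^N\frac{b^j(\mathrm{id})}{j!}.$$
In the spirit of Davie [10] and Bailleul [1], we say that a flow $(\varphi_{st})$ *solves*
$$dY_t=V_t(Y_t)\,dX_t+B(dt,Y_t)\tag{1.1}$$
if $\sum_{I\in\mathcal D_n}\|\varphi_I-E_I(X_I)-B_I\|\to0$ in every seminorm. Our main result is the following.

**Theorem 1.3.** *Let $\varphi$ be a normalised local flow on $\mathbf{RP}^\gamma$.*

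1. *There is a unique admissible coefficient $V$ such that, for every $K$ and every seminorm,*
$$\limsup_{n\to\infty}\sum_{I\in\mathcal D_n}\ \sup_{\|X\|_\gamma\le K}\|\varphi_I(X)-E_I(X_I)\|<\infty.\tag{1.2}$$
2. *There is a unique drift $B$ on $\mathbf{RP}^\sigma$ such that $\varphi(X)$ solves (1.1) for all $X\in\mathbf{RP}^\sigma$. In each seminorm, the total variation of $B(X)$ is bounded independently of $X$.*
3. *If $\varphi$ is continuous, then $B=0$. In this case $\varphi$ is the unique continuous extension to $\mathbf{RP}^\gamma$ of the solution map of $\dot Y_t=V_t(\xi_t)(Y_t)$, defined for piecewise linear $X$ with velocity $\xi=X^{-1}\dot X$.*

Conditions (A1) and (A2) are also sufficient.

**Theorem 1.4.** *Let $V$ be an admissible coefficient and $B$ a drift on $\mathbf{RP}^\sigma$, both supported in a fixed compact subset of $\mathbb R^m$. Then (1.1) has a unique solution flow for every $X\in\mathbf{RP}^\sigma$, and these solutions form a local flow on $\mathbf{RP}^\sigma$.*

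The simplest case is $\mathfrak g=\mathbb R$ and $\varphi_{st}(x)(y)=y+A_{st}(x)$. Theorem 1.3 then says that a local additive functional of Hölder paths is the sum of a fixed increment, a Young integral $\int f\,dx$ and a term of bounded variation. The last term cannot be omitted. Indeed, for any bounded function $b$, measurable or not, one can integrate $b(\dot x_t)$ over the open set of times near which $x$ is affine.

If $\mathfrak g=\mathbb R^d$ and $\gamma<1/2$, then (A2) forces the vector fields to commute. More generally, if only the first $n<N$ levels of a geometric rough path are given, all brackets of length $n+1$ must vanish. The nilpotency condition under which Yamato [25] dispenses with higher iterated integrals is therefore necessary.

In the stationary case there is no loss in the exponent.

**Theorem 1.5.** *Let $\varphi$ be a stationary local flow on $\mathbf{RP}^\gamma$. There are a unique linear map $V:\mathfrak g\to\mathcal V$ satisfying (A2) and a unique stationary drift $B$ on $\mathbf{RP}^\gamma$, Lipschitz in time, such that*
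$$\varphi_{st}(X)=\mathrm{Exp}\big(V(\log X_{st})\big)+B_{st}(X)+O\big(|t-s|^{(N+1)\gamma}\big).\tag{1.3}$$
*If $\varphi$ is continuous, then $B_{st}(X)=(t-s)V_0$ for a fixed vector field $V_0$.*

We now return to the question of [24]. A map $F:\mathbf{RP}^\gamma\to\mathbf{RP}^\gamma$ is called local, stationary or continuous if the flow $y\mapsto yF(X)_{st}$ on $G\simeq\mathfrak g$ is. A *local automorphism* is a local bijection. Let $\mathcal L$ be the set of linear maps $L:\mathfrak g\to\mathfrak g$ such that
$$LW_k\subset W_1\oplus\dots\oplus W_k,\qquad L[u,v]=[Lu,Lv]\quad(u\in W_i,\ v\in W_j,\ i+j\le N).$$

**Theorem 1.6.** *The formula*
$$\log F(X)_{st}=L\log X_{st}+\beta_{st}(X)+O\big(|t-s|^{(N+1)\gamma}\big)\tag{1.4}$$
*defines a bijection between stationary local maps $F$ and pairs $(L,\beta)$, where $L\in\mathcal L$ and $\beta$ is a $\mathfrak g$-valued stationary drift, Lipschitz in time. The map $F$ is continuous if and only if $\beta_{st}=(t-s)v$ for some $v\in\mathfrak g$. The continuous stationary local automorphisms form the finite-dimensional Lie group*
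$$\mathfrak g\rtimes\big(\mathcal L\cap GL(\mathfrak g)\big),$$
*which acts on velocities by $\xi\mapsto L\xi+v$.*

For geometric rough paths this group is $\mathfrak g\rtimes GL_d(\mathbb R)$. The elements which fix the underlying path are exactly the translations by $v\in W_2\oplus\dots\oplus W_N$ in the time direction, introduced in [7].

For branched rough paths, $\mathfrak g$ is the truncation of a free Lie algebra on homogeneous generators [8, 12]. An element of $\mathcal L$ is then an arbitrary choice, for each generator of degree $k$, of an image in $W_1\oplus\dots\oplus W_k$. When $N=2$, fixing $W_1$ and sending the symmetric generators of degree two to zero gives the Itô–Stratonovich map.

Without stationarity or continuity there are many more local automorphisms, but not enough to act transitively.

**Theorem 1.7.** *Consider geometric or branched rough paths with $d\ge2$ and $\gamma<1/2$. If $F$ is a local automorphism, then the path $z$ in $\mathbb R^d$ underlying $F(\mathbf 1)$ satisfies*
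$$\int_0^{1-\varepsilon}|z_{t+\varepsilon}-z_t|\,dt\lesssim\varepsilon^{1-\gamma}.\tag{1.5}$$
*In particular, the group of all local automorphisms is not transitive.*

The exponent is optimal, since translation by a path of Hölder exponent larger than $1-\gamma$ is local [13, 20]. Thus no choice of parameters makes the action of [24] local, and the same holds for any other transitive action. The Lyons–Victoir extension [21] cannot be made local at any level either.

**Corollary 1.8.** *Let $d\ge2$ and $1\le n<N$. There is no local map which extends every $\gamma$-Hölder path in the free step-$n$ nilpotent group over $\mathbb R^d$ to a continuous path in the free step-$(n+1)$ group.*

### 1.1. Outline of our approach

Local maps on rough paths have been constructed in [3, 4, 7, 13], and the non-locality of the constructions of [21, 24] was noted in [6, 9]. The closest earlier work is that of Chevyrev and Ferrucci [9]. They prove that no bounded Lévy area on $1/2$-Hölder paths is both local and homogeneous, and that none is invariant under time shifts. Corollary 1.8 needs neither homogeneity nor shift invariance, but it requires $\gamma<1/2$ and continuity in time. Local lifts of fractional Brownian motion are classified in [9] and, without moment assumptions, by Han [16]. These papers do not classify local maps on the whole space of rough paths.

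Theorem 1.3 is analogous to Peetre's characterisation of differential operators [22] and to Baxendale's characterisation of stochastic flows [2]. Parallel transport is characterised in [23] under smoothness in the path and invariance under reparametrisation. We assume neither.

Our proof has three parts. First, locality allows us to glue infinitely many badly behaved signals into one, and this gives uniform bounds, as in [22]. Concatenations of loops at a sequence of scales are also used in [9]. Second, small loops can be inserted or omitted independently, and we deduce that their effects are absolutely summable. This step is modelled on the fact that unconditionally summable series in a nuclear space are absolutely summable. Third, modulo summable errors the flow becomes an exact homomorphism of nilpotent groups, and hence of Lie algebras. Here we also borrow the averaging of iterates from [5] and the doubling argument of [18].

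**Outline.** Section 2 fixes notation. Section 3 proves the uniform estimates, and Section 4 constructs the coefficient $V$. In Section 5 we solve (1.1) and extract the drift. Section 6 contains the proofs of Theorems 1.5–1.7 and of Corollary 1.8.

## 2. Preliminaries

### 2.1. Paths

We take the homogeneous norm symmetric and subadditive [17]. For $w=\sum_kw_k$ with $w_k\in W_k$, it satisfies $|\exp w|\asymp\max_k\|w_k\|^{1/k}$. A path given on a subinterval is extended by constants. It is a *loop* if its increment over that subinterval is $1$.

The *straight line* with velocity $u\in\mathfrak g$ is $\ell^u_t:=\exp(tu)$, and a piecewise linear path is a finite concatenation of straight lines. We use three elementary facts, valid for $\alpha\le1/N$.

- The straight line on $I$ with increment $g$ has $\alpha$-Hölder norm $\lesssim|g|\,|I|^{-\alpha}$.
- Paths with bounded velocity have bounded $\alpha$-Hölder norm.
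- The dyadic piecewise linear interpolations of $X$ converge uniformly to $X$, with $\alpha$-Hölder norms $\lesssim\|X\|_\alpha$.

### 2.2. Smooth maps

Set $Q_R:=[-R,R]^m$ and $\|f\|_{r,R}:=\max_{j\le r}\sup_{Q_R}|D^jf|$. An estimate written with $\|\cdot\|$ is claimed for every such seminorm. Constants, and the length below which an interval counts as small, may depend on the seminorm. We write $\|\cdot\|'$ for a suitable stronger seminorm.

We shall often use the identity
$$H\circ f-H\circ f'=A\,(f-f'),\qquad A:=\int_0^1DH\circ\big(f'+\theta(f-f')\big)\,d\theta.\tag{2.1}$$
If $H,f,f'$ are within $1/2$ of the identity in $\|\cdot\|_{r+1,R+1}$, then $A$ and $A^{-1}$ are bounded in $C^r(Q_R)$. Hence
$$\|f-f'\|_{r,R}\le c(r,m)\,\|H\circ f-H\circ f'\|_{r,R}.\tag{2.2}$$

The bracket of vector fields is $[b,b']=Db'\,b-Db\,b'$. We denote by $\mathrm{BCH}$ the Baker–Campbell–Hausdorff series truncated after brackets of length $N$.

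**Lemma 2.1.** *There is a differential polynomial $\mathrm{Log}$, without constant term, with the following property. For $a,b,b'$ in a bounded subset of $\mathcal V$, the three maps*
$$\mathrm{Exp}(\mathrm{Log}\,a)-\mathrm{id}-a,\qquad \mathrm{Log}(\mathrm{Exp}\,b-\mathrm{id})-b,\qquad \mathrm{Exp}(b')\circ\mathrm{Exp}(b)-\mathrm{Exp}\big(\mathrm{BCH}(b,b')\big)$$
*have seminorms $O\big((\|a\|'+\|b\|'+\|b'\|')^{N+1}\big)$.*

*Proof.* The polynomial $\mathrm{Exp}\,b-\mathrm{id}$ equals $b$ plus terms of degree at least two in $b$ and its derivatives. Let $\mathrm{Log}$ be its formal inverse up to degree $N$. This gives the first two estimates.

For the third, replace $(b,b')$ by $(\theta b,\theta b')$. By the BCH formula for derivations, the Taylor polynomial of degree $N$ in $\theta$ vanishes. Every term of the derivative of order $N+1$ contains at least $N+1$ factors coming from $b$ and $b'$. ∎

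### 2.3. Summable families

Consider families $a=(a_I)$ in $\mathcal V$ indexed by all dyadic intervals, and set
$$\mathfrak n:=\Big\{a:\ \limsup_n\sum_{I\in\mathcal D_n}\|a_I\|<\infty\Big\},\qquad \mathfrak a:=\Big\{a:\ \limsup_n\sum_{I\in\mathcal D_n}\|a_I\|^{N+1}<\infty\Big\},$$
where the conditions are imposed for every seminorm. We call the elements of $\mathfrak n$ *summable*, and write $a_I\approx a'_I$ if $a-a'\in\mathfrak n$. On bounded families, compositions and differential polynomials respect $\approx$.

Suppose that $a_I(p_I)\approx0$ for every choice of parameters $p_I$ in prescribed sets. Choosing nearly extremal parameters shows that the numbers $\sup_p\|a_I(p)\|$ are summable in the same sense. We use this remark without further mention.

By Hölder's inequality, $\mathfrak a/\mathfrak n$ is a nilpotent Lie algebra of step at most $N$. On families in $\mathfrak a$, the three maps of Lemma 2.1 are summable.

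We need the following part of the Mal'cev correspondence [19, Chapter 10]. *A map between nilpotent Lie algebras over $\mathbb Q$, of any dimension, which preserves the BCH product is additive and preserves brackets.* The reason is that sums and brackets can be expressed through the group law and the extraction of roots, which are unique.

## 3. Uniform estimates from locality

**Lemma 3.1.** *Let $\varphi$ be a local flow, $K>0$, and $U$ a neighbourhood of $\mathrm{id}$ in $\mathcal V$. There is $\delta>0$ such that $\varphi_I(X)\in U$ whenever $|I|\le\delta$ and $\|X\|_\gamma\le K$. Moreover, a local map $F$ satisfies $\sup_{\|X\|_\gamma\le K}\|F(X)\|_\gamma<\infty$.*

*Proof.* If the first claim fails, there are intervals $I_j$ shrinking to a point $t_0$, and paths $X^j$ of norm at most $K$, such that $\varphi_{I_j}(X^j)$ does not converge to $\mathrm{id}$. Composition is continuous, so we may split the intervals at $t_0$ and assume that $t_0$ is not interior to $I_j$. By continuity in time we may shrink them slightly so that $t_0\notin I_j$. Along a subsequence, the $I_j$ are disjoint, $|I_{j+1}|\le|I_j|/2$, and $\varphi_{I_j}(X^j)$ stays away from $\mathrm{id}$.

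Consider the path which has the increments of $X^j$ on $I_j$ for $j\le\nu$ and is constant elsewhere. An interval $[s,t]$ meets at most two of the $I_j$ longer than $t-s$, and the lengths of the others decay geometrically. So this path has norm at most $K(2+(1-2^{-\gamma})^{-1})$. By the Arzelà–Ascoli theorem, there is $X\in\mathbf{RP}^\gamma$ with the increments of $X^j$ on $I_j$ for all $j$. Locality gives $\varphi_{I_j}(X^j)=\varphi_{I_j}(X)\to\mathrm{id}$, a contradiction.

For the second claim, suppose that $|F(X^j)_{I_j}|\,|I_j|^{-\gamma}\to\infty$. By subadditivity we may pass to subintervals with $|I_j|\to0$. The same gluing produces a path $X$ such that $F(X)$ is not $\gamma$-Hölder. ∎

The next lemma turns uniform bounds into absolute summability.

**Lemma 3.2.** *Let $f_1,\dots,f_\nu\in\mathcal V$. Suppose that every composition $f=f_{k_l}\circ\dots\circ f_{k_1}$ with $k_1<\dots<k_l$ satisfies*
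$$\|f-\mathrm{id}\|_{r+m+1,R+1}\le\frac1{2\sqrt m}.$$
*Then $\sum_k\|f_k-\mathrm{id}\|_{r,R}\le C(r,R,m)$.*

*Proof.* Set $d_k:=f_k-\mathrm{id}$. For $S\subset\{1,\dots,\nu\}$, let $f_S$ be the ordered composition over $S$, and let $H_k$ be the one over $\{l\in S:l>k\}$. Telescoping and (2.1) give
$$f_S-\mathrm{id}=\sum_{k\in S}(H_k\circ f_k-H_k)=\sum_{k\in S}A_k\,d_k .$$
On $Q_R$, the matrices $A_k$ are within $1/(2\sqrt m)$ of the identity matrix and have bounded derivatives up to order $r+m$. Note that all the $d_k$ are evaluated at the same point.

We show by induction on $|\alpha|\le r+m$ that
$$\sum_k|\partial^\alpha d_k(y)|\le C,\qquad y\in Q_R.$$
By the Leibniz rule and the induction hypothesis, $|\sum_{k\in S}A_k\partial^\alpha d_k(y)|\le C$ for every $S$. Fix $y$, and split the indices into $2m$ classes according to the position and sign of a largest coordinate of $\partial^\alpha d_k(y)$. Within a class, that coordinate of $A_k\partial^\alpha d_k(y)$ has constant sign and modulus at least $|\partial^\alpha d_k(y)|/(2\sqrt m)$. Taking for $S$ each class in turn proves the claim.

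Finally, integrate over $y$ and use the embedding $W^{r+m,1}(Q_R)\subset C^r(Q_R)$. ∎

Until the end of Section 5, $\varphi$ is a normalised local flow, except in Lemmas 5.1 and 5.2 and in the proof of Theorem 1.4. We denote by $\Phi_I(g)$ the value of $\varphi_I$ on the straight line over $I$ with increment $g$. In particular $\Phi_I(1)=\mathrm{id}$.

**Proposition 3.3.** *For every family of paths $(X^I)$ with bounded $\gamma$-Hölder norms,*
$$\varphi_I(X^I)\approx\Phi_I(X^I_I).$$

*Proof.* First consider loops $Y^k$ of norm at most $K$ on non-overlapping intervals $J_k$. Any subfamily, joined by constant pieces, gives a path of norm at most $2K$. Since $\varphi$ is normalised and local, the flow of this path is the ordered composition of the corresponding maps $\varphi_{J_k}(Y^k)$.

By Lemma 3.1, the hypothesis of Lemma 3.2 holds for the loops contained in any window of some fixed length $\delta$. If all $|J_k|\le\delta/2$, a bounded number of windows suffices. Therefore
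$$\sum_k\|\varphi_{J_k}(Y^k)-\mathrm{id}\|\le C.\tag{3.1}$$

Now let $I\in\mathcal D_n$, with right neighbour $I'$, and put $g:=X^I_I$. Following $X^I$ on $I$, and then the straight line with increment $g^{-1}$ on $I'$, gives a loop of bounded norm. The same is true with $X^I$ replaced by a straight line. Applying (3.1) separately to even and odd intervals, we get
$$\Phi_{I'}(g^{-1})\circ\varphi_I(X^I)\approx\mathrm{id}\approx\Phi_{I'}(g^{-1})\circ\Phi_I(g).$$
We conclude by (2.2) and Lemma 3.1. The last interval of $\mathcal D_n$ has no right neighbour, but it contributes a single bounded term. ∎

## 4. Construction of the coefficient

Let $\mathfrak h$ be the set of families $(w_I)$ in $\mathfrak g$ whose components of degree $k$ are $O(|I|^{k\gamma})$. It is a nilpotent Lie algebra under pointwise operations. Its group consists of the families $(g_I)$ with $|g_I|\lesssim|I|^\gamma$.

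Write $I_-$ and $I_+$ for the left and right halves of $I$, and $\hat I$ for its dyadic parent. For two families $g,g'$ in this group, Proposition 3.3 applied to paths with two straight pieces gives
$$\Phi_I(g_Ig'_I)\approx\Phi_{I_+}(g'_I)\circ\Phi_{I_-}(g_I).$$
Taking one of the two families equal to $1$, and substituting the result back, we obtain
$$\Phi_I(g_I)\approx\Phi_{\hat I}(g_I),\qquad\Phi_I(g_Ig'_I)\approx\Phi_I(g'_I)\circ\Phi_I(g_I).\tag{4.1}$$

We assumed no modulus of continuity in time. The next lemma supplies a substitute.

**Lemma 4.1.** *If $|g_I|\lesssim|I|^\gamma$, then $(\Phi_I(g_I)-\mathrm{id})\in\mathfrak a$.*

*Proof.* Fix $K$ and a seminorm, and set
$$\varepsilon_I:=\sup_{|g|\le K|I|^\gamma}\|\Phi_I(g)-\mathrm{id}\|,\qquad S_n:=\sum_{I\in\mathcal D_n}\varepsilon_I^{N+1}.$$
By Lemma 3.1, $S_n$ is finite for large $n$.

Fix an integer $l$ and put $j:=\lfloor2^{l\gamma}\rfloor$. Let $J$ be the ancestor of $I$ of length $2^l|I|$. If $|g|\le K|I|^\gamma$, then $|g^i|\le K|J|^\gamma$ for $i\le j$. By (4.1), the average $H:=\frac1j\sum_{i=0}^{j-1}\Phi_J(g^i)$ satisfies
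$$H\circ\Phi_J(g)-H\approx\frac1j\big(\Phi_J(g^j)-\mathrm{id}\big).$$
For large $n$ we may apply (2.2) to $H$, $\Phi_J(g)$ and $\mathrm{id}$. Since also $\Phi_I(g)\approx\Phi_J(g)$, this yields
$$\varepsilon_I\le\frac cj\,\varepsilon_J+\omega_I,$$
where $(\omega_I)$ is summable and $c$ does not depend on $l$. Each $J$ has $2^l$ descendants $I$, so for large $n$
$$S_n\le2^Nc^{N+1}\,2^lj^{-(N+1)}S_{n-l}+C_l .$$
Since $(N+1)\gamma>1$, the factor in front of $S_{n-l}$ is at most $1/2$ when $l$ is large. Hence $S_n$ is eventually bounded. ∎

*Proof of Theorem 1.3 (1).* **Step 1.** Set $\Lambda_I(w):=\mathrm{Log}(\Phi_I(\exp w)-\mathrm{id})$. By Lemma 4.1, the assignment $(w_I)\mapsto(\Lambda_I(w_I))$ maps $\mathfrak h$ to $\mathfrak a/\mathfrak n$. By (4.1) and Lemma 2.1, it preserves the BCH product. The Mal'cev correspondence now gives
$$\Lambda_I(w_I+w'_I)\approx\Lambda_I(w_I)+\Lambda_I(w'_I),\qquad\Lambda_I([w_I,w'_I])\approx[\Lambda_I(w_I),\Lambda_I(w'_I)].\tag{4.2}$$

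**Step 2.** Fix a homogeneous basis of $\mathfrak g$. Define a linear map $V^I:\mathfrak g\to\mathcal V$ by
$$V^I(u):=|I|^{-k\gamma}\Lambda_I(|I|^{k\gamma}u)$$
for each basis vector $u\in W_k$. For such $u$ and $\theta\in[0,1]$, set
$$e_I(\theta):=\Lambda_I(\theta|I|^{k\gamma}u)-\theta\,\Lambda_I(|I|^{k\gamma}u).$$
This function of $\theta$ is bounded when $I$ is small, by Lemma 3.1. By (4.2), and uniformly in $\theta$, we have $2e_I(\theta)\approx e_I(2\theta)$ for $\theta\le1/2$ and $2e_I(\theta)\approx e_I(2\theta-1)$ for $\theta>1/2$. Hence $\sup_\theta\|e_I(\theta)\|$ is summable.

Using additivity once more, we get $\Lambda_I(w_I)\approx V^I(w_I)$ for every $w\in\mathfrak h$. Therefore
$$\Phi_I(\exp w_I)\approx\mathrm{Exp}\big(V^I(w_I)\big).\tag{4.3}$$

**Step 3.** Let $V^{(n)}$ be the step function equal to $V^I$ on each $I\in\mathcal D_n$. For $u\in W_k$, the first relation in (4.1) gives, for large $n$,
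$$\sum_{I\in\mathcal D_n}\|V^I(u)-V^{\hat I}(u)\|\lesssim2^{nk\gamma}.$$
Thus $V^{(n)}(u)-V^{(n-1)}(u)$ has $L^1$ norm $O(2^{-n(1-k\gamma)})$ and total variation $O(2^{nk\gamma})$. Since $k\gamma<1$, the sequence $V^{(n)}$ converges in $L^1$ and almost everywhere to some $V$. Moreover,
$$\int_0^1\|V_t(u)-V^{(n)}_t(u)\|\,dt\lesssim2^{-n(1-k\gamma)},\tag{4.4}$$
and $V^{(n)}(u)$ has total variation $O(2^{nk\gamma})$. The integral in (A1) is therefore $\lesssim2^{-n(1-k\gamma)}+\varepsilon2^{nk\gamma}$. Choosing $2^{-n}\asymp\varepsilon$ proves (A1).

For $u\in W_i$ and $v\in W_j$, the second relation in (4.2) shows that
$$V^{(n)}([u,v])-[V^{(n)}(u),V^{(n)}(v)]$$
has $L^1$ norm $O(2^{-n(1-(i+j)\gamma)})$. If $i+j\le N$, it tends to zero almost everywhere, which proves (A2).

Finally, (4.4) gives $V^I(w_I)\approx\bar V_I(w_I)$ for $w\in\mathfrak h$. Together with (4.3) and Proposition 3.3, this proves (1.2).

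**Step 4.** For any integrable $V$ and fixed $u\in\mathfrak g$, we have $\max_{I\in\mathcal D_n}\int_I\|V_t(u)\|\,dt\to0$. It follows that
$$\sum_{I\in\mathcal D_n}\Big\|E_I(\ell^u_I)-\mathrm{id}-\int_IV_t(u)\,dt\Big\|\to0.\tag{4.5}$$
On small intervals $\ell^u$ has $\gamma$-Hölder norm at most $1$. So (1.2) with $K=1$ implies
$$\limsup_n\sum_{I\in\mathcal D_n}\Big\|\varphi_I(\ell^u)-\mathrm{id}-\int_IV_t(u)\,dt\Big\|\le C,\tag{4.6}$$
with $C$ independent of $u$. If two coefficients satisfy (4.6), we replace $u$ by $\lambda u$ and let $\lambda\to\infty$ to see that they agree almost everywhere. ∎

## 5. Equations with admissible coefficients

In the next two lemmas $V$ is any admissible coefficient, $\eta:=\sigma-\gamma$, and all estimates are uniform over $\|X\|_\sigma\le K$. We abbreviate
$$E_I:=E_I(X_I),\qquad\Theta_I:=E_{I_+}\circ E_{I_-}-E_I .$$

**Lemma 5.1.** *We have*
$$\max_{I\in\mathcal D_n}\|E_I-\mathrm{id}\|+\sum_{I\in\mathcal D_n}\|\Theta_I\|\lesssim2^{-n\eta}.$$

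*Proof.* Set $\Delta_I:=\bar V_{I_+}-\bar V_I=\bar V_I-\bar V_{I_-}$. For $u\in W_k$, condition (A1) gives
$$\sum_{I\in\mathcal D_n}\|\Delta_I(u)\|\lesssim2^{nk\gamma}.\tag{5.1}$$
Summing over ancestors, we obtain for $q\in[1,\infty]$ with $1/q<k\gamma$
$$\big\|(\bar V_I(u))_{I\in\mathcal D_n}\big\|_{\ell^q}\lesssim\sum_{l\le n}2^{(n-l)/q}\,2^{lk\gamma}\lesssim2^{nk\gamma}.\tag{5.2}$$
The case $q=\infty$ gives the bound on $E_I-\mathrm{id}$.

By (5.1), the dyadic averages of $V(u)$ converge in $L^q([0,1])$ whenever $1/q>k\gamma$. Let $u\in W_i$ and $v\in W_j$ with $i+j\le N$. Since $(i+j)\gamma<1$, the brackets of the dyadic averages of $V(u)$ and $V(v)$ converge in $L^1$. Then (A2) and the orthogonality of martingale differences give
$$\bar V_I([u,v])-[\bar V_I(u),\bar V_I(v)]=\sum_{J\subset I}\frac{|J|}{|I|}\,[\Delta_J(u),\Delta_J(v)],$$
where $J$ runs over dyadic intervals. By (5.1),
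$$\sum_{I\in\mathcal D_n}\big\|\bar V_I([u,v])-[\bar V_I(u),\bar V_I(v)]\big\|\lesssim\sum_{l\ge n}2^{n-l}\,2^{l(i+j)\gamma}\lesssim2^{n(i+j)\gamma}.\tag{5.3}$$

Put $w_\pm:=\log X_{I_\pm}$. Their components of degree $k$ are $O(2^{-nk\sigma})$. Apply Lemma 2.1, using (5.2) with $q=N+1$, and replace $\bar V_{I_\pm}$ by $\bar V_I$ using (5.1). The total error over $\mathcal D_n$ is $O(2^{-n\eta})$, and it remains to estimate
$$\mathrm{BCH}\big(\bar V_I(w_-),\bar V_I(w_+)\big)-\bar V_I\big(\mathrm{BCH}(w_-,w_+)\big).$$
Expand both terms in iterated brackets of basis vectors of degrees $k_1,\dots,k_l$, with total degree $k$. The coefficient of such a bracket is $O(2^{-nk\sigma})$.

If $k\le N$, repeated use of (5.3), and of (5.2) with $q=\infty$, bounds the $\ell^1$ norm of the difference of the two brackets by $C2^{nk\gamma}$. If $k>N$, the bracket in $\mathfrak g$ vanishes. The bracket of vector fields then obeys the same bound, by Hölder's inequality and (5.2) with $1/q_i=k_i/k<k_i\gamma$. In both cases the contribution is $O(2^{-nk\eta})$. ∎

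For dyadic $s<t$ and large $l$, let $E^{(l)}_{st}$ be the ordered composition of the $E_J$ with $J\in\mathcal D_l$ and $J\subset[s,t]$. The following is a version of the non-linear sewing argument of [1, 10] for errors which are only summable.

**Lemma 5.2.** *Fix a seminorm $\|\cdot\|_{r,R}$. For small $t-s$, the maps $E^{(l)}_{st}$ converge in this seminorm to a limit $\varphi^\circ_{st}$, and*
$$\|\varphi^\circ_{st}-\mathrm{id}\|\lesssim|t-s|^\eta,\qquad\sum_{I\in\mathcal D_n}\|\varphi^\circ_I-E_I\|\lesssim2^{-n\eta}.$$

*Proof.* Set $R_n:=R+1-2^{-n\eta/2}$. For $I\in\mathcal D_n$ with $n\le l$, put
$$e_I:=\|E^{(l)}_I-E_I\|_{r,R_n},\qquad\vartheta(I):=\sum_{J\subset I}\|\Theta_J\|_{r,R+1}.$$
By Lemma 5.1, $\sum_{I\in\mathcal D_n}\vartheta(I)\lesssim2^{-n\eta}$. We have
$$E^{(l)}_I-E_I=(E^{(l)}_{I_+}-E_{I_+})\circ E^{(l)}_{I_-}+\big(E_{I_+}\circ E^{(l)}_{I_-}-E_{I_+}\circ E_{I_-}\big)+\Theta_I .$$
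Suppose that $e_{I_\pm}\le2\vartheta(I_\pm)$. Then $E^{(l)}_{I_-}=\mathrm{id}+O(2^{-n\eta})$, and for large $n$ this map sends $Q_{R_n}$ into $Q_{R_{n+1}}$. The chain rule and (2.1) give
$$e_I\le(1+C2^{-n\eta})(e_{I_-}+e_{I_+})+\|\Theta_I\|_{r,R+1}.$$
Since $e_I=0$ at level $l$, downward induction gives
$$e_I\le\prod_{j\ge n}(1+C2^{-j\eta})\,\vartheta(I)\le2\vartheta(I)$$
for all $n\ge n_0$, where $n_0$ does not depend on $l$.

Now use this bound with $(r+1,R+2)$ in place of $(r,R)$. It shows that $\|E^{(l+1)}_I-E^{(l)}_I\|_{r,R_n}$ satisfies the same recursion without the last term, starting from $\|\Theta_J\|$ at level $l$. This difference is therefore $O(2^{-l\eta})$, and $E^{(l)}_I$ converges.

Finally, $[s,t]$ is a union of dyadic intervals with at most two of each length. Composing the corresponding maps proves the remaining claims. ∎

*Proof of Theorem 1.4.* The support is compact, so all the estimates above are global. The maps $\varphi^\circ_{st}$ are then diffeomorphisms. They extend by composition and continuity to a local flow on $\mathbf{RP}^\sigma$, which solves (1.1) with $B=0$.

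For general $B$, let $\chi$ be the flow of the ordinary differential equation driven by the path of vector fields $\int_0^t(\varphi^\circ_{0u})^{-1}_*\,dB_u$, which is continuous and of bounded variation. Set $\varphi_{0t}:=\varphi^\circ_{0t}\circ\chi_t$ and $\varphi_{st}:=\varphi_{0t}\circ\varphi_{0s}^{-1}$. Then $\varphi_I-\varphi_I^\circ-B_I$ is $o(1)$ times the variation of $B$ on $I$, uniformly as $|I|\to0$. So $\varphi$ solves (1.1).

Any solution flow is uniformly Lipschitz on compact sets. By telescoping, its value on a dyadic $[s,t]$ is the limit of the ordered compositions of the maps $E_J+B_J$. This proves uniqueness and locality. ∎

*Proof of Theorem 1.3 (2).* Let $V$ be given by part (1), and set $D_{st}:=\varphi_{st}(X)-\varphi^\circ_{st}(X)$. By (1.2) and Lemma 5.2, the family $(D_I)$ is summable, uniformly over $\|X\|_\sigma\le K$.

Let $[s,t]$ be short, with dyadic endpoints, and let $J=[a,b]$ run over the intervals of $\mathcal D_l$ contained in it. Then
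$$D_{st}=\sum_J\big(\varphi_{bt}\circ\varphi_J-\varphi_{bt}\circ\varphi^\circ_J\big)\circ\varphi^\circ_{sa}=\sum_JD_J+o(1)\sum_J\|D_J\|'.\tag{5.4}$$
The second equality follows from (2.1) and Lemmas 3.1 and 5.2. The factor $o(1)$ tends to zero with $t-s$, uniformly in $l$ and $X$.

Summing (5.4) over the intervals of $\mathcal D_n$ shows that the Riemann sums of $D$ form a Cauchy sequence. Hence, for dyadic $s<t$, the limit
$$B_{st}(X):=\lim_{l\to\infty}\sum_{J\in\mathcal D_l,\ J\subset[s,t]}\big(\varphi_J(X)-E_J(X_J)\big)\tag{5.5}$$
exists uniformly over $\|X\|_\sigma\le K$, and $\sum_{I\in\mathcal D_n}\|B_I-D_I\|\to0$. Thus $\varphi(X)$ solves (1.1).

The function $B$ is additive and local. By (5.4), $B_{st}\to0$ uniformly as $t-s\to0$, so $B$ extends to a continuous path. Every $X\in\mathbf{RP}^\sigma$ has $\gamma$-Hölder norm at most $1$ on small intervals. The total variation of $B(X)$ is therefore bounded by the left-hand side of (1.2) with $K=1$. Uniqueness holds because (1.1) implies (5.5). ∎

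*Proof of Theorem 1.3 (3).* Since the limit (5.5) is uniform, $B_{st}(X)$ is continuous in $X$ on bounded subsets of $\mathbf{RP}^\sigma$, pointwise in space, for dyadic $s,t$.

Let $X^j$ have velocity $2u$ on the even intervals of $\mathcal D_j$ and velocity $0$ on the odd ones. Define $\tilde X^j$ with the parities exchanged. Both converge to $\ell^u$ with bounded $\sigma$-Hölder norms. By locality,
$$B(X^j)+B(\tilde X^j)=B(\ell^{2u})+B(\mathbf 1).$$
In the limit,
$$B(\ell^{2u})-B(\mathbf 1)=2\big(B(\ell^u)-B(\mathbf 1)\big).\tag{5.6}$$
As $B(\ell^u)$ is bounded in $u$, this forces $B(\ell^u)=B(\mathbf 1)=0$. So $B$ vanishes on piecewise linear paths by locality, and on $\mathbf{RP}^\sigma$ by interpolation and continuity.

By (4.5), the trajectories of $\varphi(\ell^u)$ solve $\dot Y_t=V_t(u)(Y_t)$. The last claim follows because every $X\in\mathbf{RP}^\gamma$ is the limit of its piecewise linear interpolations. ∎

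## 6. Applications

### 6.1. Stationary flows

*Proof of Theorem 1.5.* By stationarity, $\psi_t=\varphi_{0t}(\mathbf 1)$ extends to a continuous one-parameter group of smooth diffeomorphisms. Such a group is the flow of a smooth vector field $V_0$, by the theorem of Bochner and Montgomery [5].

Let $\tilde V$ be the coefficient of the normalised flow $\tilde\varphi$. A time shift by $a$ conjugates $\tilde\varphi$ by $\psi_a$. Since (4.6) characterises the coefficient, we get $\tilde V_{t+a}=(\psi_a^{-1})_*\tilde V_t$ almost everywhere, for every dyadic $a$. Hence $(\psi_t)_*\tilde V_t$ is almost everywhere equal to a constant $V$, which satisfies (A2).

Let $I=[s,s+h]\in\mathcal D_n$ and $\|X\|_\gamma\le K$. Conjugation by $\psi_s$ turns $\tilde\varphi_I(X)$ into $\psi_h^{-1}\circ\varphi_I(X)=\varphi_I(X)+O(h)$. By Taylor's formula, it turns $E_I(X_I)$ into $\mathrm{Exp}(V(\log X_I))+O(h)$. Thus (1.2) gives
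$$\limsup_n\sum_{I\in\mathcal D_n}\ \sup_{\|X\|_\gamma\le K}\big\|\varphi_I(X)-\mathrm{Exp}(V(\log X_I))\big\|<\infty .$$
By stationarity all $2^n$ terms of this sum are equal, so each is $O(h)$. A general short interval can be shifted to the origin and padded with a constant piece to reach dyadic length. We conclude that
$$D_{st}:=\varphi_{st}(X)-\mathrm{Exp}(V(\log X_{st}))=O(t-s).$$

Put $\theta:=(N+1)\gamma\in\,]1,1+\gamma[$. By (A2), the two expressions
$$V\big(\mathrm{BCH}(\log X_{su},\log X_{ut})\big)\quad\text{and}\quad\mathrm{BCH}\big(V(\log X_{su}),V(\log X_{ut})\big)$$
agree in all terms of total degree at most $N$. Lemma 2.1 and the flow property then give
$$D_{st}-D_{su}-D_{ut}=O(|t-s|^\theta)+O(|t-s|^{1+\gamma}).$$
By the sewing lemma [14], the Riemann sums of $D$ converge, uniformly on bounded sets of paths, to an additive $B$ with $B_{st}-D_{st}=O(|t-s|^\theta)$. This $B$ is a stationary drift, it is Lipschitz in time, and it satisfies (1.3).

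For $u\in W_k$, the path $X_t=\exp(t^{k\gamma}u)$ belongs to $\mathbf{RP}^\gamma$, and (1.3) gives
$$\varphi_{0t}(X)=\mathrm{id}+t^{k\gamma}V(u)+o(t^{k\gamma}).$$
So $V$ is unique, and hence so is $B$.

If $\varphi$ is continuous, then $B$ is continuous in $X$, and (5.6) holds as before. The Lipschitz constant of $B(\ell^u)$ is bounded independently of $u$, because $\ell^u$ has norm at most $1$ on small intervals. Hence $B_{st}(\ell^u)=B_{st}(\mathbf 1)=(t-s)V_0$. Interpolation extends this to every $X$. ∎

### 6.2. Stationary automorphisms

Let $F$ be a local map. The flow $y\mapsto yF(X)_{st}$ commutes with left translations. By uniqueness, its coefficient consists of left-invariant vector fields, which we identify with elements of $\mathfrak g$. For such a field $b$, the curve $t\mapsto y\exp(tb)$ is polynomial of degree at most $N$ in exponential coordinates. Hence $\mathrm{Exp}(b)(y)=y\exp b$.

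*Proof of Theorem 1.6.* Evaluating (1.3) at $y=1$ gives (1.4), with a unique $L$ satisfying the bracket relations. For $u\in W_k$ and $X_t=\exp(t^{k\gamma}u)$ we find
$$\log F(X)_{0t}=t^{k\gamma}Lu+O(t).$$
The component of degree $j$ must be $O(t^{j\gamma})$. Therefore $Lu$ has no component of degree $j>k$, and $L\in\mathcal L$.

Conversely, given $(L,\beta)$, set $Z_{st}:=\exp(L\log X_{st}+\beta_{st}(X))$. As in the previous proof, $Z_{su}Z_{ut}-Z_{st}=O(|t-s|^\theta)$ in exponential coordinates. The non-commutative sewing lemma [11] gives a unique path $F(X)$ with $F(X)_{st}-Z_{st}=O(|t-s|^\theta)$, obtained as a limit of Riemann products. So $F$ is local and stationary. Since $L$ does not raise degrees, the component of degree $j$ of $\log Z_{st}$ is $O(|t-s|^{j\gamma})$. Hence $F(X)\in\mathbf{RP}^\gamma$.

If $\beta_{st}=(t-s)v$, the Riemann products converge uniformly on bounded sets, and $F$ is continuous. The reverse implication is contained in Theorem 1.5. By (1.4), continuous stationary local maps compose according to
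$$(L,v)\circ(L',v')=(LL',Lv'+v).$$

The inverse of a local automorphism is local. Indeed, for $s<t$, the space $\mathbf{RP}^\gamma$ is the product of the spaces of paths on $[0,s]$, $[s,t]$ and $[t,1]$. A local map acts factor by factor, so if it is bijective then so is each factor. Stationarity also passes to the inverse. Thus $L$ is invertible whenever $F$ is bijective.

Conversely, an invertible $L\in\mathcal L$ preserves each $W_1\oplus\dots\oplus W_k$, so $L^{-1}\in\mathcal L$. The pair $(L^{-1},-L^{-1}v)$ then inverts $(L,v)$. ∎

### 6.3. General local automorphisms

Let $F$ be any local map and $Z:=F(\mathbf 1)$. The normalised flow is $y\mapsto yZ_sF(X)_{st}Z_t^{-1}$. By Theorem 1.3, there is an admissible family of linear maps $M_t:\mathfrak g\to\mathfrak g$ such that, for $I=[s,t]$ and uniformly on bounded sets of paths,
$$\log\big(F(X)_I\,Z_I^{-1}\big)\approx\mathrm{Ad}(Z_s^{-1})\,\bar M_I\log X_I .\tag{6.1}$$

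*Proof of Theorem 1.7.* Write $h=2^{-n}$. A summable family divided by $h^\gamma$ defines step functions of $L^1$ norm $O(h^{1-\gamma})$. These tend to zero almost everywhere. Also $\bar M_I\to M_t$ for almost every $t$, as $I\ni t$ shrinks.

Apply (6.1) to the straight line on $I$ with increment $\exp(h^\gamma u)$, where $u\in W_1$. By Lemma 3.1, the component of degree $j$ of the left-hand side is $O(h^{j\gamma})$. Dividing by $h^\gamma$ and letting $n\to\infty$, we find
$$\mathrm{Ad}(Z_t^{-1})M_tu=P_tu$$
for a bounded function $P$ with values in $\mathrm{End}(W_1)$. Therefore
$$M_tu=P_tu+[z_t,P_tu]+\text{terms of degree at least }3 .\tag{6.2}$$

We claim that $P_t^{-1}$ exists and is bounded. Let $v$ be a basis vector of $W_1$. Let $X$ and $X'$ be the preimages under $F$ of the straight line on $I$ with increment $\exp(h^\gamma v)$ and of the constant path. Their norms are bounded, by Lemma 3.1 applied to $F^{-1}$. Subtracting the components of degree one in (6.1) gives
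$$h^\gamma v\approx\bar P_I\,(x_I-x'_I)+O\big(h^{2\gamma}\|\bar M_I\|\big),$$
where $x,x'$ are the underlying paths and $|x_I-x'_I|\lesssim h^\gamma$. Divide by $h^\gamma$ and pass to a subsequential limit. For almost every $t$, we find that $v$ is the image under $P_t$ of a vector of bounded length. This proves the claim.

By (A1) and (6.2), both $P_t$ and $\mathrm{ad}(z_t)P_t$ satisfy the bound (1.5). So does $P_t^{-1}$, since it is bounded. Products of bounded functions preserve (1.5), so the function $t\mapsto\mathrm{ad}(z_t)\in\mathrm{Hom}(W_1,W_2)$ satisfies it too. For $d\ge2$ the linear map $z\mapsto\mathrm{ad}(z)$ is injective, and (1.5) follows.

Finally, (1.5) implies that the $k$-th Fourier coefficient of $z$ is $O(|k|^{\gamma-1})$. Since $\gamma<1/2$, this fails for the $\gamma$-Hölder function $\sum_j2^{-j\gamma}\sin(2\pi2^jt)$. By [21, 24] there is a rough path whose first component is this function. It is not in the orbit of $\mathbf 1$. ∎

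*Proof of Corollary 1.8.* Let $\mathfrak g$ and $\mathfrak g'$ be the free nilpotent Lie algebras of steps $n$ and $n+1$. A local extension $F$ defines a local flow $y\mapsto yF(X)_{st}$ on $\exp\mathfrak g'$, driven by paths in $\exp\mathfrak g$. Its coefficient is a family of linear maps $M_t:\mathfrak g\to\mathfrak g'$.

Project to $\exp\mathfrak g$. The uniqueness argument of Section 4 shows that $M_tu=u$ modulo terms of degree $n+1$. Choose $u$ of degree $1$ and $v$ of degree $n$ whose bracket in $\mathfrak g'$ is non-zero. Then $[M_tu,M_tv]\ne0$. On the other hand, $[u,v]=0$ in $\mathfrak g$ and $n+1\le N$. This contradicts (A2). ∎

## 7. Perspectives

Estimate (1.2) holds at the exponent $\gamma$, and for stationary flows so does the equation itself. For non-stationary flows we have separated the drift from the rough integral only on $\mathbf{RP}^\sigma$ with $\sigma>\gamma$. Duality with Hölder spaces suggests that the Besov space $B^{1-k\gamma}_{1,\infty}$ in (A1) can be replaced by $B^{1-k\gamma}_{1,1}$, which should remove this loss. We have not proved this, nor have we treated the case $\gamma^{-1}\in\mathbb N$.

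Our arguments use that the flow is defined on all rough paths. They say nothing about maps defined only almost surely, for which [9, 16] show that the thresholds are different.

It is natural to ask whether the renormalisation group of a regularity structure can also be characterised by locality, as in Theorem 1.6. The main obstacle is that models on domains of higher dimension cannot be concatenated as freely as paths.
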